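\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pten}{\ensuremath{\widehat{\otimes}_\pi}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Span}{span}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Isometries and Daugavet points in tensor products]{Isometries and Daugavet points in projective tensor products: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Dantas, Jung and Rueda Zoca on Daugavet points in $X\pten Y$, starting from the Daugavet equation and the Hahn--Banach theorem. The weak-star dense family of isometries from $Y$ into $X^*$ is obtained by extending a functional one dimension at a time, which also allows us to prescribe the isometry on finitely many tensors. The Daugavet points are obtained by integrating one inequality, which also shows that $X$ need not be an $L_1$-predual, provided that $Y$ is a subspace of an $L_1$-space.
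\end{abstract}

\maketitle

\section{Introduction}

The behaviour of the Daugavet property under tensor products has been studied since Werner included it in his list of problems \cite[Section 6]{W}. The property passes from $X$ and $Y$ to $X\pten Y$ when both factors are $L_1$-preduals \cite{RTV}, while a recent preprint of Hamad \cite{H} gives a counterexample for general factors. Dantas, Jung and Rueda Zoca \cite{DJR} approached the problem through the Daugavet points of \cite{AHLP}, and they proved two main theorems. The first one is a necessary condition in terms of $\Iso(Y,X^*)$, the set of linear isometric embeddings of $Y$ into $X^*$.

\begin{theoremA}
If $Y$ is separable and uniformly convex and $X\pten Y$ has the Daugavet property, then the $w^*$-closure of $\Iso(Y,X^*)$ is the whole of $B_{\mathcal L(Y,X^*)}$.
\end{theoremA}

The proof in \cite{DJR} rests on Shvydkoy's description of the Daugavet property by $w^*$-open sets \cite[Lemma 3]{S}, which depends in turn on Bourgain's lemma on convex combinations of slices \cite[Lemma II.1]{GGMS}. It also uses the $w^*$-compactness of the dual ball and the separability of $Y^*$, which comes from the Milman--Pettis theorem. We need none of these. We restrict an operator of norm less than one to a finite-dimensional space of tensors, and we extend it again as a scalar functional, giving it values close to one on suitable elementary tensors. The result is an isometry which agrees \emph{exactly} with the given operator on the given subspace (Theorem \ref{thm:extension}).

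The second theorem produces Daugavet points from a single isometry.

\begin{theoremB}
A tensor $z=\sum_{i=1}^n\lambda_i x_i\otimes y_i\in\co(S_X\otimes S_Y)$ has norm one and is a Daugavet point of $X\pten Y$ whenever the following conditions hold:
\begin{itemize}
\item[(1)] $X$ has the Daugavet property and $X^*$ is isometric to some $L_1(\mu)$;
\item[(2)] $\|\sum_{i=1}^n t_ix_i\|=\sum_{i=1}^n|t_i|$ for all $t_1,\ldots,t_n\in\R$;
\item[(3)] $\Iso(Y,X^*)\neq\emptyset$.
\end{itemize}
\end{theoremB}

In \cite{DJR} this is proved by constructing an almost norming bilinear form with the help of Lindenstrauss's extension theorem for compact operators \cite[Theorem 6.1]{L}. We construct no bilinear form and extend no operator. By (1) and (3), the elements of $Y$ are integrable functions, so finite tensors are $X$-valued functions. The required estimate holds pointwise, and we integrate it. This works for every space $X$ with the Daugavet property and every subspace $Y$ of an $L_1$-space (Theorem \ref{thm:points}).

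Let us indicate what is borrowed. Both arguments start from a lemma on slices due to Kadets, Shvidkoy, Sirotkin and Werner \cite[Lemma 2.8]{KSSW}, which is also used in the original proof of Theorem B. We include its short proof. It is applied inductively in \cite[Theorem 2.9]{KSSW} to produce copies of $\ell_1$, and our induction has the same form. A single step of our extension is the argument of Rueda Zoca, Tradacete and Villanueva in \cite[Proposition 3.1]{RTV}; what we add is that iterating this step, with norms increasing to one, already gives Theorem A. Testing against $x^*\otimes y^*$ in order to exploit uniform convexity is an idea from \cite[Section 3]{LLR} and \cite{DJR}. Finally, inequality \eqref{eq:integral} below is the easy half of Grothendieck's identity $L_1(\mu)\pten X=L_1(\mu,X)$ (see \cite[Chapter 2]{R}).

We close the introduction with notation. Banach spaces are non-zero and, as in \cite{DJR}, real. We write $B_Z$ and $S_Z$ for the closed unit ball and the unit sphere of $Z$. A \emph{slice} of $B_Z$ is a set
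\[
S(f,\alpha):=\{u\in B_Z: f(u)>1-\alpha\}\qquad(f\in S_{Z^*},\ \alpha>0).
\]
Every non-empty set $\{u\in B_Z:h(u)>c\}$, with $h\in Z^*$ and $c\in\R$, can be written in this form. A point $z\in S_Z$ is \emph{denting} if it belongs to slices of arbitrarily small diameter, and it is a \emph{Daugavet point} if $\sup_{u\in S}\|z-u\|=2$ for every slice $S$. The \emph{Daugavet property} of $Z$ means that $\|\id+K\|=1+\|K\|$ for all rank-one operators $K$ on $Z$.

The projective norm of $w\in X\otimes Y$ is the infimum of $\sum_j\|a_j\|\|b_j\|$ over all finite representations $w=\sum_j a_j\otimes b_j$, and $X\pten Y$ is the corresponding completion. Its dual is the space $\mathcal L(Y,X^*)$ of bounded operators, acting by $\langle T,x\otimes y\rangle=(Ty)(x)$. Its unit ball is the closed convex hull of $S_X\otimes S_Y:=\{x\otimes y:x\in S_X,\ y\in S_Y\}$, so every slice of that ball meets $S_X\otimes S_Y$. These basic facts can be found in \cite[Chapter 2]{R}.

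\section{The Results}

We begin with the lemma on slices, following \cite[Lemmas 2.1 and 2.8]{KSSW}.

\begin{lemma}\label{lem:slice}
Let $Z$ have the Daugavet property, let $E\subseteq Z$ be a finite-dimensional subspace, and let $0<r<1$. Then every slice $S$ of $B_Z$ contains a slice $S'$ such that
\[
\|e+tu\|\geq r(\|e\|+|t|)\qquad(e\in E,\ t\in\R,\ u\in S').
\]
\end{lemma}

\begin{proof}
We may assume that $E\neq\{0\}$. Put $\delta:=(1-r)/2$.

\medskip\noindent
\emph{Claim:} Given $z\in S_Z$ and a slice $R$, there are $g\in S_{Z^*}$ and a slice $R'\subseteq R$ such that $g>1-\delta$ on $R'\cup\{z\}$.
\medskip

Shrinking $R$, suppose that $R=S(f,\alpha)$ with $\alpha\leq\delta$. The operator $u\mapsto u+f(u)z$ has norm $2$, and so does its adjoint. Hence $\|g+g(z)f\|>2-\alpha$ for some $g\in S_{Z^*}$, whose sign we choose so that $g(z)\geq0$. For $u$ in the slice
\[
R':=\{u\in B_Z: g(u)+g(z)f(u)>2-\alpha\},
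\]
the numbers $g(u)$, $g(z)$ and $f(u)$, being at most $1$, must all exceed $1-\alpha$. This proves the claim.

Starting from $S$, apply the claim successively to the points of a finite $\delta$-net of $S_E$, and let $S'$ be the last slice obtained. For each $e\in E$, one of the resulting functionals $g$ satisfies $g(e)\geq(1-2\delta)\|e\|=r\|e\|$, and all of them exceed $r$ on $S'$. Thus
\[
\|e+tu\|\geq g(e+tu)\geq r(\|e\|+t)\qquad(u\in S',\ t\geq0).
\]
For $t<0$, replace $(e,t)$ by $(-e,-t)$.
\end{proof}

Theorem A is a consequence of the following extension theorem.

\begin{theorem}\label{thm:extension}
Suppose that $Y$ is separable and that $X\pten Y$ has the Daugavet property. Let $T_0\in\mathcal L(Y,X^*)$ with $\|T_0\|<1$, and let $E_0\subseteq X\pten Y$ be a finite-dimensional subspace. Then there is $T\in B_{\mathcal L(Y,X^*)}$ which agrees with $T_0$ on $E_0$ and satisfies $\|Ty\|=1$ for every denting point $y$ of $B_Y$.
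\end{theorem}

\begin{proof}
If there are no denting points, take $T=T_0$. Otherwise, let $(y_n)$ run through a countable dense subset of the set of denting points, taking each value infinitely often. Choose slices $S(y_n^*,\alpha_n)\ni y_n$ of diameter less than $1/n$. Fix $x^*\in S_{X^*}$ and numbers $\|T_0\|<r_0<r_1<\cdots$ tending to $1$.

Starting with $f_0:=T_0|_{E_0}$, we construct successive extensions $f_n\colon E_n\to\R$ to finite-dimensional subspaces of $X\pten Y$, with $\|f_n\|\leq r_n$. Suppose that $f_{n-1}$ is given. Since every slice meets $S_X\otimes S_Y$, Lemma \ref{lem:slice} provides $x_n\in S_X$ and $v_n\in S_Y$ such that $u_n:=x_n\otimes v_n$ belongs to $S(x^*\otimes y_n^*,\alpha_n)$ and
\begin{equation}\label{eq:step}
r_{n-1}(\|e\|+|t|)\leq r_n\|e+tu_n\|\qquad(e\in E_{n-1},\ t\in\R).
\end{equation}
Changing the signs of both $x_n$ and $v_n$ if necessary, we have $y_n^*(v_n)\geq0$. Then $y_n^*(v_n)\geq x^*(x_n)y_n^*(v_n)>1-\alpha_n$, so $\|v_n-y_n\|<1/n$. By \eqref{eq:step}, $u_n\notin E_{n-1}$, and the functional
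\[
f_n(e+tu_n):=f_{n-1}(e)+r_{n-1}t
\]
has norm at most $r_n$ on $E_n:=E_{n-1}\oplus\R u_n$. This completes the construction.

Together, the $f_n$ define a functional of norm at most one on $\bigcup_nE_n$. Let $T\in B_{\mathcal L(Y,X^*)}$ be a Hahn--Banach extension of it. Then $T$ agrees with $T_0$ on $E_0$, and
\[
1\geq\|Ty_n\|\geq (Tv_n)(x_n)-\frac1n=r_{n-1}-\frac1n\longrightarrow1.
\]
Every denting point $y$ is the limit of a subsequence of $(y_n)$, so $\|Ty\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Given $y\in S_Y$, take $y^*\in S_{Y^*}$ with $y^*(y)=1$. Every $v\in S(y^*,\alpha)$ satisfies $\|y+v\|>2-\alpha$, so $y$ is denting by uniform convexity. Hence the operators given by Theorem \ref{thm:extension} are isometries. Since a basic $w^*$-neighbourhood of $T_0$ is determined by finitely many tensors, the $w^*$-closure of $\Iso(Y,X^*)$ contains every $T_0$ with $\|T_0\|<1$. It is therefore the closed unit ball.
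\end{proof}

Strongly exposed points are denting, and $Y$ is separable whenever $Y^*$ is. So Theorem \ref{thm:extension} also contains the more general form of Theorem A given in \cite[Theorem 2.1]{DJR}.

We turn to Theorem B. Let $Y$ be a subspace of $L_1(\mu)$, where $\mu$ is an arbitrary measure. Then
\begin{equation}\label{eq:integral}
\|w\|\geq\int\Big\|\sum_{j=1}^m b_j(\omega)a_j\Big\|\,d\mu(\omega)
\qquad\text{for } w=\sum_{j=1}^m a_j\otimes b_j\in X\otimes Y,
\end{equation}
where $\|w\|$ is the norm in $X\pten Y$. Indeed, the map $(a,b)\mapsto b(\cdot)a$ is bilinear, so the integral does not depend on the representation of $w$. By the triangle inequality it is at most $\sum_j\|a_j\|\|b_j\|$, and we take the infimum over all representations.

\begin{theorem}\label{thm:points}
Let $X$ have the Daugavet property and let $Y$ be a closed subspace of $L_1(\mu)$. If $z=\sum_{i=1}^n\lambda_ix_i\otimes y_i\in\co(S_X\otimes S_Y)$ satisfies condition \textup{(2)} of Theorem B, then $z$ has norm one and is a Daugavet point of $X\pten Y$.
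\end{theorem}

\begin{proof}
Fix $0<r<1$ and a slice $S$ of $B_{X\pten Y}$, and pick $x_0\in S_X$ and $y\in S_Y$ with $x_0\otimes y\in S$. The set $\{x\in B_X:x\otimes y\in S\}$ is a slice of $B_X$. By Lemma \ref{lem:slice}, it contains a point $x$ such that $\|e+tx\|\geq r(\|e\|+|t|)$ for all $e\in\Span\{x_1,\ldots,x_n\}$ and $t\in\R$. Using \eqref{eq:integral} and condition (2), we get
\begin{align*}
\|z-x\otimes y\|
&\geq\int\Big\|\sum_{i=1}^n\lambda_iy_i(\omega)x_i-y(\omega)x\Big\|\,d\mu(\omega)\\
&\geq r\int\Big(\sum_{i=1}^n\lambda_i|y_i(\omega)|+|y(\omega)|\Big)\,d\mu(\omega)=2r.
\end{align*}
As $\|z\|\leq1$ and $r<1$ is arbitrary, it follows that $\|z\|=1$ and that $\sup_{u\in S}\|z-u\|=2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By (1) and (3), $X$ has the Daugavet property and $Y$ is isometric to a subspace of $X^*=L_1(\mu)$. Thus Theorem \ref{thm:points} applies.
\end{proof}

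\end{document}
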